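\documentclass[10pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\def\D{{\mathbb D}}\def\T{{\mathbb T}}\def\B{{\mathbb B}}\def\C{{\mathbb C}}
\def\ch{{\mathcal H}}\def\cd{{\mathcal D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\begin{document}
\title{Semigroups of composition operators on rotation invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any rotation invariant Banach space of analytic functions, on the disk or on the ball of $\C^d$, that contains the polynomials and whose unit ball is compact for locally uniform convergence. First, we prove that if a single non-trivial semigroup of composition operators is strongly continuous on $X$, then the polynomials are dense in $X$. In the second part we work in the disk, under mild invariance assumptions and with the Ces\`aro operator bounded on $X$. We determine the maximal subspace of strong continuity of every elliptic or hyperbolic semigroup: it depends only on the set of boundary regular fixed points.
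\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Banach space of analytic functions on the unit ball $\B$ of $\C^d$, which we write as $\D$ when $d=1$. By a {\sl semigroup} we mean a family $(\varphi_t)_{t\ge0}$ of analytic self-maps of $\B$ such that
\begin{enumerate}[1.]
\item $\varphi_0(z)=z$,
\item $\varphi_{t+s}=\varphi_t\circ\varphi_s$ for $t,s\ge0$,
\item $\varphi_t(z)\to z$ locally uniformly as $t\to0^+$.
\end{enumerate}
It is {\sl trivial} if every $\varphi_t$ is the identity. It is {\sl strongly continuous} on $X$ if the operators $C_tf=f\circ\varphi_t$ map $X$ into itself and the {\sl maximal subspace}
$$[\varphi_t,X]=\Big\{f\in X:\lim_{t\to0^+}\|f\circ\varphi_t-f\|=0\Big\}$$
is all of $X$. The theory begins with two questions. On which spaces is a semigroup strongly continuous? When it is not, what is its maximal subspace?

Both have been studied one family of spaces at a time. In the disk, every semigroup is strongly continuous on the Hardy spaces (Berkson and Porta \cite{BP}) and on the Bergman and Dirichlet spaces (Siskakis \cite{S1,S2}). No non-trivial one is strongly continuous on $H^\infty$ or on the Bloch space $\mathcal B$, as a consequence of a theorem of Lotz \cite{Lotz}; see \cite{BCDMPS}. Anderson, Jovovic and Smith \cite{AJS} extended this to all spaces between $H^\infty$ and $\mathcal B$, which settled the case of $BMOA$. Ar\'evalo, Contreras and Rodr\'iguez-Piazza \cite{ACR} found both behaviors among the mixed norm spaces $H(p,q,\alpha)$, according as $q<\infty$ or $q=\infty$. They also showed that the maximal subspace in $H(p,\infty,\alpha)$ is either the closure of the polynomials or non-separable. Later work treats the Morrey spaces \cite{GMS}, the equality $[\varphi_t,BMOA]=VMOA$ \cite{CD}, the spaces $M_\alpha(D^p_s)$ \cite{CM} and the Besov spaces \cite{AJS2}. The negative results rest on test functions adapted to the space, or on its Banach space geometry.

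Here we address both questions without specifying the norm. We call $X$ {\sl admissible} if it contains the polynomials, its norm is invariant under the unitary group, and its closed unit ball is compact for locally uniform convergence. Let $X_0$ be the closure of the polynomials in $X$. In Section 4 we prove that
$$\dist(f,X_0)\le\int\|f\circ U\circ\varphi-f\circ U\|\,dU,\qquad f\in X,$$
where $dU$ is the Haar measure of the unitary group, for every analytic self-map $\varphi$ not of the form $z\mapsto\lambda z$ with $|\lambda|=1$. Our first main result follows: {\sl no non-trivial semigroup is strongly continuous on any non-separable admissible space, in any dimension} (Theorem \ref{none}). In the disk we also show that Sarason's description of $VMOA$ by means of rotations \cite{Sar} holds, in an almost everywhere form, for every non-trivial semigroup and a large class of spaces (Theorem \ref{ae}).

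The second question is the subject of Section 6. For $\zeta$ on the unit circle $\T$, let
$$X_\zeta=\Big\{f\in X:\lim_{r\to1^-}\|f(\zeta+r(z-\zeta))-f(z)\|=0\Big\}.$$
Suppose that $X$ satisfies the invariance conditions of Section 3 and that the Ces\`aro operator is bounded on it. Our second main result (Theorem \ref{structure}) is that, for every elliptic or hyperbolic semigroup,
$$[\varphi_t,X]=\overline{X_0+\sum\nolimits_{\zeta\in F}X_\zeta},$$
where $F$ is the set of its boundary regular fixed points. The proof uses a formula for products of integral operators, obtained in Section 5. Whenever $X_1\ne X_0$, we then characterize all the semigroups, parabolic ones included, with $[\varphi_t,X]=X_0$, and we decide when the dichotomy of \cite{ACR} holds. It holds in the Morrey and weak Hardy spaces and fails in the space of Cauchy transforms.

The answer to the second question is not complete. The last formula is false for parabolic semigroups in general, and we give no substitute for it. Nor does it apply to $BMOA$ or $\mathcal B$, where the Ces\`aro operator is unbounded and logarithmic conditions appear \cite{CD}.

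Throughout, $\ch(\B)$ is the space of analytic functions on $\B$ with the topology of locally uniform convergence, and $f_\lambda(z)=f(\lambda z)$ for $|\lambda|\le1$. The normalized measures on $\T$ and $\partial\B$ are $m$ and $S$, and $P_a$ is the Poisson kernel at $a\in\D$. All spaces are normed, so $p,q\ge1$ in $H(p,q,\alpha)$.

\section{Background on semigroups of analytic functions}

Let $(\varphi_t)$ be a non-trivial semigroup in $\D$. We use the following facts, for which \cite{BCD} is a general reference.
\begin{itemize}
\item Each $\varphi_t$ is univalent. There is a function $G\in\ch(\D)$, the {\sl generator}, such that $\partial_t\varphi_t=G\circ\varphi_t=G\varphi_t'$. It has the form
$$G(z)=(\bar bz-1)(z-b)P(z),$$
where $b\in\overline\D$ is the Denjoy--Wolff point and $\re P\ge0$ \cite{BP}. Since $P\not\equiv0$, the function $1/P$ is also analytic with non-negative real part.
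\item A point $\zeta\in\T$ is a {\sl boundary regular fixed point} if every $\varphi_t$ fixes it and has a finite angular derivative there. This happens exactly when $G(z)/(z-\zeta)$ has a finite angular limit at $\zeta$ \cite{CDP}. We write $F$, or $F(\varphi_t)$, for the set of these points.
\item The semigroup is {\sl elliptic} if $b\in\D$. Otherwise $b\in F$, and the semigroup is {\sl parabolic} or {\sl hyperbolic} according as the above limit at $b$ is zero or not. These three classes are invariant under conjugation by automorphisms.
\item If $b\in\T$ and we pass to the upper half-plane, sending $b$ to $\infty$, then $\im\varphi_t(w)$ is non-decreasing in $t$.
\item We have $\sup_{z\in\D}|\varphi_t(z)-z|\to0$ as $t\to0^+$ \cite{Gum,AJS}.
\end{itemize}

\begin{thmx}[\cite{BCDMPS}]\label{A}
Let $X$ be a Banach space of analytic functions on $\D$ containing the constants, and suppose that $\sup_{t\le1}\|C_t\|<\infty$. Then $[\varphi_t,X]$ is the closure of $\{f\in X:Gf'\in X\}$.
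\end{thmx}

In this situation $(C_t)$ is a $C_0$-semigroup on $[\varphi_t,X]$, and its generator acts by $f\mapsto Gf'$. The square of a generator is densely defined, so we also have
\begin{equation}\label{second}
[\varphi_t,X]=\overline{\{f\in X:Gf'\in X,\ G(Gf')'\in X\}}.
\end{equation}

\section{Rotation invariant spaces}

The mixed norm, Hardy, Bloch, $BMOA$ and Lipschitz spaces are admissible for suitable norms. So are the multiplier algebras of the Dirichlet and Drury--Arveson spaces. If the unitary group only acts with uniformly bounded norms, one can use the equivalent norm $\sup_U\|f\circ U\|$.

Let $X$ be admissible, and put $\|f\|=\infty$ for $f\in\ch(\B)\setminus X$. By the bipolar theorem there is a set $\Lambda$ of continuous functionals on $\ch(\B)$ such that $\|f\|=\sup_{\ell\in\Lambda}|\ell(f)|$. Thus the norm is lower semicontinuous on $\ch(\B)$, and we obtain two inequalities by applying each $\ell\in\Lambda$. If $s\mapsto\Phi(s)\in\ch(\B)$ is continuous on a compact metric space that carries a complex measure $\mu$, then
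\begin{equation}\label{mink}
\Big\|\int\Phi(s)\,d\mu(s)\Big\|\le\int\|\Phi(s)\|\,d|\mu|(s).
\end{equation}
If $\Delta\subset\C$ is a disk or a half-disk, and $\Phi:\overline\Delta\to\ch(\B)$ is continuous and is analytic in $\Delta$, then
\begin{equation}\label{log}
\log\|\Phi(a)\|\le\int_{\partial\Delta}\log\|\Phi(\lambda)\|\,d\omega_a(\lambda),\qquad a\in\Delta,
\end{equation}
where $\omega_a$ is harmonic measure. The next facts are familiar for many particular spaces.

\begin{prop}\label{basic}
Let $X$ be admissible and $f\in X$.
\begin{itemize}
\item[(a)] If $w\in L^1(\T)$, then $\int f_\lambda\, w(\lambda)\,dm(\lambda)\in X_0$. Moreover, $f_a\in X_0$ and $\|f_a\|\le\|f\|$ for $a\in\D$.
\item[(b)] The following are equivalent: $f\in X_0$; $\|f_\lambda-f\|\to0$ as $\lambda\to1$ in $\T$; $\|f_r-f\|\to0$ as $r\to1^-$.
\item[(c)] $X$ is separable if and only if $X=X_0$.
\end{itemize}
\end{prop}

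\begin{proof}
(a) The integral has norm at most $\|w\|_1\|f\|$, and it is a polynomial when $w$ is a trigonometric polynomial. The choice $w=P_a$ gives $f_a$.

(b) The first condition implies the second by approximation. The second implies the third because $\|f_r-f\|\le\int\|f_\lambda-f\|P_r(\lambda)\,dm(\lambda)$. The third implies the first by (a).

(c) Suppose that $(g_n)$ is dense in $X$ and let $\varepsilon>0$. The closed sets $\{\lambda\in\T:\|f_\lambda-g_n\|\le\varepsilon\}$ cover $\T$, so one of them contains an arc. By rotation invariance, $\|f_\lambda-f\|\le2\varepsilon$ for $\lambda$ near $1$. Hence $f\in X_0$. The converse is clear.
\end{proof}

Some of our results need more invariance. Let $\cd$ be the Dirichlet space. We call an admissible space $X$ on $\D$ {\sl standard} if
\begin{itemize}
\item[(S1)] $\cd\subset X$ and $zX\subset X$;
\item[(S2)] for each $r<1$, the operators $C_\varphi f=f\circ\varphi$, with $\varphi:\D\to\D$ univalent and $|\varphi(0)|\le r$, are uniformly bounded on $X$.
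\end{itemize}
Examples are $H^p$ for $p<\infty$, $\cd$, $\mathcal B$, $BMOA$, $Q_p$, and $H(p,q,\alpha)$ (see \cite{ACR}). Others appear in Section 6.

\begin{prop}\label{standard}
If $X$ is standard, then $\cd\subset X_0$, and $X_0$ is invariant under multiplication by $z$ and under $C_\varphi$ for univalent $\varphi$. Moreover, $X_0\subset[\varphi_t,X]$ for every semigroup.
\end{prop}

\begin{proof}
By the closed graph theorem, the inclusion $\cd\subset X$ and multiplication by $z$ are continuous. Hence $\cd\subset X_0$ and $zX_0\subset X_0$. If $f$ is a polynomial, then $f\circ\varphi\in\cd$, and $f\circ\varphi_t\to f$ in $\cd$ by \cite{S2}. The remaining claims follow from (S2) by approximation.
\end{proof}

\section{Semigroups of composition operators on non-separable spaces}

We begin with the inequality announced in the introduction. By a {\sl rotation} we mean a map $z\mapsto\lambda z$ with $\lambda\in\T$.

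\begin{thm}\label{ineq}
Let $X$ be admissible and let $\varphi$ be an analytic self-map of $\B$ that is not a rotation. Then
$$\dist(f,X_0)\le\int\|f\circ U\circ\varphi-f\circ U\|\,dU,\qquad f\in X.$$
\end{thm}

We do not assume that $C_\varphi$ is bounded. The proof extracts the diagonal of $C_\varphi$ by averaging its conjugates, a classical device (see \cite{dL}). The point is to show that this diagonal is a convolution with an $L^1$ function.

Given a measurable function $\Psi:\partial\B\to\overline\D$ with distribution $\nu$, define the probability measure
$$\mu_\Psi=\nu|_\T+\Big(\int_\D P_a\,d\nu(a)\Big)m$$
on $\T$. It is determined by its moments $\int\lambda^k\,d\mu_\Psi=\int\Psi^k\,dS$, $k\ge0$. It is absolutely continuous if and only if
\begin{equation}\label{null}
S(\Psi^{-1}(N))=0\quad\text{for every Borel set $N\subset\T$ with $m(N)=0$.}
\end{equation}
If $\Psi$ is the boundary function of an analytic map $g:\B\to\D$, the moments are $g(0)^k$. In that case $\mu_\Psi=P_{g(0)}m$ and \eqref{null} holds.

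\begin{lemma}\label{ac}
If $\varphi:\B\to\B$ is analytic and is not a rotation, then the function $\Psi(\eta)=\langle\varphi(\eta),\eta\rangle$, defined a.e. by radial limits, satisfies \eqref{null}.
\end{lemma}

\begin{proof}
We may assume that $|\Psi|=1$ on a set of positive measure.

Let first $d\ge2$. On that set $\varphi(\eta)$ is a multiple of $\eta$, so the bounded analytic functions $z_j\varphi_k-z_k\varphi_j$, formed with the components of $\varphi$, vanish identically. Thus $\varphi(z)=g(z)z$ with $g$ analytic off the origin, and hence on $\B$ by Hartogs' theorem. By the Schwarz lemma $|g|\le1$. Since $\varphi$ is not a rotation, $g$ maps $\B$ into $\D$. Its boundary function is $\Psi$, so \eqref{null} holds.

Now let $d=1$ and write $\Psi(z)=\varphi(z)/z$ inside the disk as well. Our assumptions imply that $\Psi$ is not constant. Suppose that \eqref{null} fails. Then there are a null set $N\subset\T$ and a set $E\subset\T$ of positive measure at whose points $\Psi$ has an angular limit in $N$. By the Julia--Carath\'eodory theorem, at each $\eta\in E$ the quotient
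$$\frac{1-|\varphi(z)|}{1-|z|}$$
has an angular limit $c(\eta)\in(0,\infty]$. When $c(\eta)$ is finite, it is also the angular limit of $z\varphi'(z)/\varphi(z)$. Since $z\varphi'-\varphi\not\equiv0$, Privalov's uniqueness theorem gives $c(\eta)\ne1$ for almost every $\eta\in E$.

Let $\Gamma_\eta$ be the interior of the convex hull of $\eta$ and $\{|z|\le1/2\}$. For $z\in\Gamma_\eta$ near $\eta$ we have $|\Psi(z)|<1$ if $c(\eta)>1$, and $|\Psi(z)|>1$ if $c(\eta)<1$. Therefore we can choose $\rho\in(1/2,1)$, an exponent $j\in\{1,-1\}$ and a compact set $E_0\subset E$ of positive measure such that $|\Psi^j|<1$ on
$$\Omega=\{|z|>\rho\}\cap\bigcup_{\eta\in E_0}\Gamma_\eta.$$
If we take $E_0$ of small diameter, $\Omega$ is a Jordan domain whose boundary is rectifiable and contains $E_0$. Let $h:\D\to\Omega$ be conformal. By the theorem of F. and M. Riesz, $h^{-1}(E_0)$ has positive measure (see \cite[Chapter 6]{Pom} for this theorem and for Privalov's construction of $\Omega$). At each point of $h^{-1}(E_0)$, the self-map $g=\Psi^j\circ h$ of $\D$ has a limit along the preimage of a radius, and this limit lies in the null set $\{\lambda^j:\lambda\in N\}$. By Lindel\"of's theorem it is also the radial limit of $g$. This contradicts \eqref{null} for $g$.
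\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Define a continuous operator on $\ch(\B)$ by
$$Af=\int f\circ U\circ\varphi\circ U^{-1}\,dU.$$
By \eqref{mink} and the invariance of the norm,
\begin{equation}\label{average}
\|Af-f\|\le\int\|f\circ U\circ\varphi-f\circ U\|\,dU.
\end{equation}
So it is enough to prove that $Af\in X_0$ for $f\in X$.

The operator $A$ commutes with composition by unitary maps. In particular it preserves the space of homogeneous polynomials of degree $k$. The unitary group acts irreducibly on this space \cite[Chapter 12]{Rud}, so $A$ acts on it as a scalar $a_k$. Fix $e\in\partial\B$, apply $A$ to $\langle z,e\rangle^k$ and evaluate at $re$. We get
$$a_kr^k=\int\langle\varphi(rU^{-1}e),U^{-1}e\rangle^k\,dU=\int_{\partial\B}\langle\varphi(r\eta),\eta\rangle^k\,dS(\eta).$$
Letting $r\to1$ gives $a_k=\int\lambda^k\,d\mu_\Psi$, with $\Psi$ as in Lemma \ref{ac}. Consequently
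$$Af=\int_\T f_\lambda\,d\mu_\Psi(\lambda)$$
for polynomials, and by continuity for all $f\in\ch(\B)$. The measure $\mu_\Psi$ is absolutely continuous by Lemma \ref{ac}, and Proposition \ref{basic}(a) finishes the proof.
\end{proof}

Since $a_k\to0$, inequality \eqref{average} also shows that $\|C_\varphi-I\|\ge1$ whenever $C_\varphi$ is bounded on $X$. We can now prove our first main result.

\begin{thm}\label{none}
Let $X$ be admissible and let $(\varphi_t)$ be a non-trivial semigroup in $\B$.
\begin{itemize}
\item[(a)] If $(\varphi_t)$ is strongly continuous on $X$, then $X=X_0$. In particular, $X$ is separable.
\item[(b)] More generally, suppose that $(\varphi_t)$ is strongly continuous on some Banach space $Z$ continuously contained in $X$. If $\{f\circ U:U\text{ unitary}\}$ is a bounded subset of $Z$, then $f\in X_0$.
\end{itemize}
\end{thm}

\begin{proof}
It suffices to prove (b). If $\varphi_t$ is a rotation for all small $t$, then $\varphi_t(z)=e^{ict}z$ with $c\ne0$, and Proposition \ref{basic}(b) applies. Otherwise choose $t_n\to0$ such that no $\varphi_{t_n}$ is a rotation. The operators $C_{t_n}$ are uniformly bounded on $Z$ by the closed graph and Banach--Steinhaus theorems. Hence the lower semicontinuous functions
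$$U\mapsto\|f\circ U\circ\varphi_{t_n}-f\circ U\|_X$$
are uniformly bounded, and they tend to zero at each $U$. Theorem \ref{ineq} and dominated convergence give $\dist(f,X_0)=0$.
\end{proof}

No invariance is required of $Z$. The choice $X=\mathcal B$, $f(z)=(1-z)^i$ recovers the theorem of \cite{AJS} for all spaces $H^\infty\subset Z\subset\mathcal B$. Combining (a) with Propositions \ref{basic} and \ref{standard} we obtain the following.

\begin{cor}
For a standard space $X$ the following are equivalent:
\begin{itemize}
\item[(a)] some non-trivial semigroup is strongly continuous on $X$;
\item[(b)] every semigroup is strongly continuous on $X$;
\item[(c)] the polynomials are dense in $X$;
\item[(d)] $X$ is separable.
\end{itemize}
\end{cor}

In a standard space much more is true. Every function outside $X_0$, placed in almost any position, lies outside the maximal subspace.

\begin{thm}\label{ae}
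Let $X$ be standard, $(\varphi_t)$ a non-trivial semigroup and $f\in X\setminus X_0$. Then $f\circ\sigma\notin[\varphi_t,X]$ for Haar almost every automorphism $\sigma$ of $\D$.
\end{thm}

\begin{proof}
The set $E=\{\sigma:f\circ\sigma\in[\varphi_t,X]\}$ is Borel, since $\sup_{t\le1/n}\|f\circ\sigma\circ\varphi_t-f\circ\sigma\|$ is lower semicontinuous in $\sigma$. We assume that $E$ has positive measure and prove that $f\in X_0$. Recall that the Haar measure of the automorphism group is invariant on both sides.

Suppose first that the semigroup is elliptic. After a conjugation, $b=0$. By Fubini's theorem there is $\sigma$ such that $g=f\circ\sigma$ satisfies $g_{\bar\lambda}\in[\varphi_t,X]$ for $\lambda$ in a subset of $\T$ of positive measure. For $\lambda\in\overline\D$ put
$$\Phi_t(\lambda)(z)=g\big(\varphi_t(\lambda z)/\lambda\big)-g(z).$$
By the Schwarz lemma and (S2), these functions are uniformly bounded in $X$. For $\lambda\in\T$ we have $\|\Phi_t(\lambda)\|=\|g_{\bar\lambda}\circ\varphi_t-g_{\bar\lambda}\|$. Hence \eqref{log} and Fatou's lemma give
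$$\|g_{\varphi_t'(0)}-g\|=\|\Phi_t(0)\|\to0.$$
Here $\varphi_t'(0)=e^{G'(0)t}$ and $G'(0)\neq0$. Part (a) of Proposition \ref{basic}, if $\re G'(0)<0$, or part (b), if $\re G'(0)=0$, shows that $g\in X_0$. Thus $f\in X_0$.

Now let $b\in\T$. We transfer $X$ and the semigroup to the upper half-plane $\Pi$, with $b=\infty$. Put $\tau_\lambda(w)=w+\lambda$ and $\Delta=\{\lambda\in\Pi:|\lambda|<2\}$. Let $E'$ be the set of those $\sigma$ such that $\sigma\circ\tau_{-x}\in E$ for $x$ in a subset of $[-1,1]$ of positive length. By Fubini's theorem, $E'$ has positive measure. We claim that there is a semigroup $(\phi_t)$ such that
\begin{itemize}
\item[(i)] $f\circ\sigma\in[\phi_t,X]$ for every $\sigma\in E'$;
\item[(ii)] for each $t>0$, $\im\phi_t$ has a positive lower bound on each bounded subset of $\Pi$.
\end{itemize}
Fix $\sigma\in E'$ and put $g=f\circ\sigma$. If $(\varphi_t)$ does not consist of real translations, then $u_t(w)=\im\varphi_t(w)-\im w$ is a strictly positive harmonic function for each $t>0$. For $\lambda\in\overline\Delta$ the maps
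$$\varphi_t^\lambda(w)=\varphi_t(w+\lambda)-\lambda$$
form a semigroup in $\Pi$, because $\im\varphi_t^\lambda(w)=\im w+u_t(w+\lambda)$. This formula also gives (ii) for $\phi_t=\varphi_t^i$. By (S2), the functions $\Phi_t(\lambda)=g\circ\varphi_t^\lambda-g$ are uniformly bounded in $X$ for $t\le1$ and $\lambda\in\overline\Delta$. They tend to zero for $\lambda$ in a subset of $[-1,1]$ of positive length. By \eqref{log}, $\|\Phi_t(i)\|\to0$, which is (i).

If $(\varphi_t)$ consists of real translations, take $\phi_t=\tau_{it}$, so that (ii) is clear. The function $\Phi(\lambda)=g\circ\tau_\lambda-g$ is bounded in $X$ on $\overline\Delta$, and $\|\Phi(x)\|\to0$ as $x\to0$ through real values. The harmonic measures $\omega_{it}$ concentrate at $0$ as $t\to0$. So \eqref{log} gives $\|\Phi(it)\|\to0$, and the claim is proved.

Back in the disk, (ii) says that $|\phi_t(z_n)|\to1$ forces $z_n\to b$. Since $E'$ has positive measure, it contains $\sigma_1,\sigma_2$ for which the points $b_j=\sigma_j(b)$ are different. Put $\phi_{j,t}=\sigma_j\circ\phi_t\circ\sigma_j^{-1}$ and $\psi_t=\phi_{1,t}\circ\phi_{2,t}$. By (i) and (S2), $\|f\circ\psi_t-f\|\to0$.

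Take $t>0$ so small that $\sup_z|\phi_{2,t}(z)-z|<|b_1-b_2|$. If $|\psi_t(z_n)|\to1$, then $\phi_{2,t}(z_n)\to b_1$, and therefore $z_n\to b_2$, which is impossible. So the univalent function $\psi_t$ maps $\D$ into a compact subset of $\D$. It follows that $f\circ\psi_t\in\cd\subset X_0$, and hence $f\in X_0$.
\end{proof}

\section{Integral operators}

From here on $d=1$. For $\zeta\in\T$ and a complex measure $\nu$ on $\T$, put
$$K_\zeta f(z)=\int_0^z\frac{f(w)}{\zeta-w}\,dw,\qquad K_\nu f=\int_\T K_\zeta f\,d\nu(\zeta).$$
Up to a factor $z$, the operator $K_1$ is the Ces\`aro operator. We say that $X$ is a {\sl Ces\`aro space} if it is standard and $K_1$ is bounded on it. We also need the operators
\begin{gather*}
Vf(z)=\int_0^zf(w)\,dw,\qquad Jf(z)=\int_0^z\frac{f(w)-f(0)}{w}\,dw,\\
L_\zeta f(z)=(\zeta-z)\int_0^z\frac{f(w)}{(\zeta-w)^2}\,dw.
\end{gather*}
Integration by parts gives $(\zeta-z)K_\zeta f=(I-L_\zeta)Vf$, and partial fractions give $(\zeta-\eta)K_\eta g=(K_\eta-K_\zeta)((\zeta-z)g)$. Therefore
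\begin{equation}\label{identity}
(\zeta-\eta)K_\eta K_\zeta f=(K_\eta-K_\zeta)(I-L_\zeta)Vf,\qquad f\in\ch(\D),\quad\zeta,\eta\in\T.
\end{equation}

\begin{lemma}\label{operators}
Let $X$ be a Ces\`aro space.
\begin{itemize}
\item[(a)] $J$ and $V$ map $X$ into $X_0$.
\item[(b)] $K_\zeta$ and $L_\zeta$ are uniformly bounded on $X$, and the maps $(\zeta,g)\mapsto K_\zeta g$ and $(\zeta,g)\mapsto L_\zeta g$ are continuous from $\T\times X_0$ into $X_0$.
\item[(c)] Every $K_\nu$ is bounded on $X$ and leaves $X_0$ invariant.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $Jf=\int f_\lambda\, w(\lambda)\,dm$ with $w(\lambda)=\sum_{n\ge1}\bar\lambda^n/n\in L^2(\T)$, and $Vf=J(zf)$. Apply Proposition \ref{basic}(a).

(b) A change of variable yields
$$L_1f(z)=z\int_0^1f\Big(\frac{sz}{1-(1-s)z}\Big)\,ds,$$
so $L_1$ is bounded by (S1), (S2) and \eqref{mink}. Let $h(z)=\log\frac1{1-z}$. As in the treatment of exponentials in \cite[Section 5]{ACR}, we have $K_1^n1=h^n/n!$. For small $s>0$ the series
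$$(1-z)^s=\sum_{n=0}^\infty(-s)^nK_1^n1$$
converges in $X$, and so $(1-(1-z)^s)/s\to h$ in $X$ as $s\to0^+$. Since $(1-z)^s\in\cd$, it follows that $h\in X_0$. If $f$ is a polynomial, then $K_1f$ is a polynomial plus a multiple of $h$, and $L_1f$ is a polynomial plus a multiple of $(1-z)h$. Hence $K_1$ and $L_1$ leave $X_0$ invariant. Finally, $K_\zeta f=(K_1f_\zeta)_{\bar\zeta}$ and $L_\zeta f=(L_1f_\zeta)_{\bar\zeta}$, and rotations act continuously on $X_0$.

(c) This follows from (b) and \eqref{mink}.
\end{proof}

On classical spaces, products of Ces\`aro operators based at different points are known to be compact. This localization is behind the spectral theory of generalized Ces\`aro operators with rational symbols; see \cite{You} and also \cite{AP}. Identity \eqref{identity} gives a version for all Ces\`aro spaces and all measures. We write $f\equiv g$ when $f-g\in X_0$.

\begin{prop}\label{product}
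Let $X$ be a Ces\`aro space and let $\mu,\nu$ be complex measures on $\T$. Then
$$K_\mu K_\nu f\equiv\sum_{\zeta\in\T}\mu(\{\zeta\})\,\nu(\{\zeta\})\,K_\zeta^2f,\qquad f\in X.$$
\end{prop}

\begin{proof}
Pointwise in $\D$ we have $K_\mu K_\nu f=\iint K_\eta K_\zeta f\,d\mu(\eta)\,d\nu(\zeta)$. The diagonal of $\T\times\T$ contributes the series in the statement, which converges absolutely in $X$. Off the diagonal, \eqref{identity} and Lemma \ref{operators} show that $(\eta,\zeta)\mapsto K_\eta K_\zeta f$ is a norm continuous function with values in $X_0$. It is bounded by $\|K_1\|^2\|f\|$. Its integral is therefore a Bochner integral in $X_0$.
\end{proof}

\section{Semigroups of composition operators on Ces\`aro spaces}

Let $X$ be a Ces\`aro space. The space $X_\zeta$ of the introduction is the maximal subspace of the hyperbolic semigroup $z\mapsto\zeta+e^{-t}(z-\zeta)$. Its generator is $\zeta-z$, and its only boundary regular fixed point is $\zeta$. Theorem \ref{A}, \eqref{second}, Proposition \ref{standard} and Lemma \ref{operators} give
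\begin{equation}\label{model}
X_\zeta=\overline{\C+K_\zeta X}=\overline{X_0+K_\zeta^2X}.
\end{equation}
All these spaces are rotated copies of $X_1$. Our second main result says that they generate the maximal subspace of every semigroup that is not parabolic.

\begin{thm}\label{structure}
Let $X$ be a Ces\`aro space and let $(\varphi_t)$ be a non-trivial elliptic or hyperbolic semigroup, with set of boundary regular fixed points $F$. Then
$$[\varphi_t,X]=\overline{X_0+\sum\nolimits_{\zeta\in F}X_\zeta}.$$
\end{thm}

We need the following consequence of the Herglotz formula.

\begin{lemma}\label{herglotz}
Suppose that $b=0$, or that $b=1$ and the semigroup is hyperbolic. Then there are a constant $c$, equal to zero in the second case, and a complex measure $\nu$ on $\T$ such that
$$\frac1{G(z)}=\frac cz+\int_\T\frac{d\nu(\zeta)}{\zeta-z}.$$
The set of atoms of $\nu$ is $F$.
\end{lemma}

\begin{proof}
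Write $Q(z)=1/P(z)=i\beta+\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)$, with $\beta$ real and $\mu\ge0$. If $b=0$, then $1/G=-Q/z$, and we can take $c=-Q(0)$ and $\nu=-2\mu$.

In the second case $Q(r)/(1-r)=(1-r)/G(r)$ is bounded as $r\to1^-$. Taking real parts and using Fatou's lemma, we get $\int|\zeta-1|^{-2}\,d\mu<\infty$. Since $Q(r)\to0$, dominated convergence yields
$$Q(z)=\lim_{r\to1^-}\big(Q(z)-Q(r)\big)=\int\frac{2\zeta(z-1)}{(\zeta-z)(\zeta-1)}\,d\mu(\zeta).$$
Hence
$$\frac1{G(z)}=\frac{Q(z)}{(1-z)^2}=\int\frac{2\zeta}{(\zeta-1)^2}\Big(\frac1{\zeta-z}-\frac1{1-z}\Big)\,d\mu(\zeta),$$
which has the required form. In both cases $(\zeta-z)/G(z)$ has angular limit $\nu(\{\zeta\})$ at each $\zeta\in\T$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Assume first that Lemma \ref{herglotz} applies. If $f$ and $u=Gf'$ belong to $X$, then
\begin{equation}\label{solve}
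f=f(0)+cJu+K_\nu u\equiv K_\nu u.
\end{equation}
Here we used that $u(0)=0$ when $b=0$. If moreover $v=Gu'\in X$, then $u\equiv K_\nu v$. Lemma \ref{operators}(c) and Proposition \ref{product} now give
$$f\equiv K_\nu K_\nu v\equiv\sum_{\zeta\in F}\nu(\{\zeta\})^2K_\zeta^2v.$$
By \eqref{second} and \eqref{model}, $[\varphi_t,X]$ is contained in the right-hand side of the statement.

Conversely, let $\zeta\in F$ and $v\in X$. The function $u=K_\zeta v$ vanishes at the origin, so $f=cJu+K_\nu u\in X$ satisfies $Gf'=u$. Thus $f\in[\varphi_t,X]$ by Theorem \ref{A}. By \eqref{solve} and Proposition \ref{product},
$$f\equiv K_\nu K_\zeta v\equiv\nu(\{\zeta\})K_\zeta^2v.$$
Since $\nu(\{\zeta\})\ne0$ and $X_0\subset[\varphi_t,X]$, we get $K_\zeta^2v\in[\varphi_t,X]$. By \eqref{model}, $X_\zeta\subset[\varphi_t,X]$.

Using a rotation, we have now proved the theorem for all hyperbolic semigroups, and for elliptic ones with $b=0$. For an automorphism $\sigma$ we have
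$$C_\sigma[\varphi_t,X]=[\sigma^{-1}\circ\varphi_t\circ\sigma,X].$$
In particular, $C_\sigma X_\zeta$ is the maximal subspace of a hyperbolic semigroup whose only boundary regular fixed point is $\sigma^{-1}(\zeta)$. Hence $C_\sigma X_\zeta=X_{\sigma^{-1}(\zeta)}$. Also $C_\sigma X_0=X_0$. The statement is therefore invariant under conjugation, and the general elliptic case follows.
\end{proof}

If $X_1=X_0$, the theorem shows that the maximal subspace is $X_0$ for all these semigroups. In the opposite case we obtain the next result, whose first two parts include the parabolic semigroups. For $X=H(p,\infty,\alpha)$ those two parts are, in a different formulation, the main results of \cite{ACR}, where a copy of $\ell_\infty$ is also found.

\begin{thm}\label{minimal}
Let $X$ be a Ces\`aro space with $X_1\ne X_0$, and let $(\varphi_t)$ and $(\phi_t)$ be non-trivial semigroups.
\begin{itemize}
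\item[(a)] $[\varphi_t,X]=X_0$ if and only if $F(\varphi_t)=\emptyset$.
\item[(b)] If $X_1$ is non-separable, then $[\varphi_t,X]$ is either $X_0$ or non-separable.
\item[(c)] If neither semigroup is parabolic, then $[\varphi_t,X]\subset[\phi_t,X]$ if and only if $F(\varphi_t)\subset F(\phi_t)$.
\end{itemize}
\end{thm}

\begin{proof}
For elliptic and hyperbolic semigroups, (a) and (b) are contained in Theorem \ref{structure}. Let $(\varphi_t)$ be parabolic, with $b=1$, so that $F\ne\emptyset$ and $G=(1-z)^2P$. By the Herglotz formula, $P(z)=\int(\zeta-z)^{-1}\,d\rho(\zeta)$ for some complex measure $\rho$. Given $g\in X$, put $g^0=g-g(0)=Vg'$. Writing $1-z=(\zeta-z)+(1-\zeta)$ we get
$$K_1(Gg')=\int K_\zeta\big((1-z)g'\big)\,d\rho(\zeta)=\int\big(g^0+(1-\zeta)K_\zeta g'\big)\,d\rho(\zeta).$$
We apply $K_1$ once more and use \eqref{identity} with $\eta=1$:
$$K_1^2(Gg')=\int\big(K_1g^0-(K_1-K_\zeta)(I-L_\zeta)g^0\big)\,d\rho(\zeta).$$
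By Lemma \ref{operators}, for each $\kappa>0$ the operator $Bg=K_1^2(\kappa g-Gg')$ is bounded on $X$ and leaves $X_0$ invariant.

By (S2), $\|C_t\|$ grows at most exponentially. Fix $\kappa$ larger than its rate of growth. For $f\in X$, the function $g=\int_0^\infty e^{-\kappa t}f\circ\varphi_t\,dt$ belongs to $X$ by \eqref{mink}. Since $G\,(f\circ\varphi_t)'=\partial_t(f\circ\varphi_t)$, it satisfies $\kappa g-Gg'=f$. Hence $g\in[\varphi_t,X]$ and $K_1^2f=Bg$. By \eqref{model},
$$X_1\subset\overline{X_0+B[\varphi_t,X]}.$$
So $[\varphi_t,X]$ cannot be $X_0$, and it is non-separable if $X_1$ is. This proves (a) and (b).

One implication in (c) is immediate from Theorem \ref{structure}. For the other, suppose that $[\varphi_t,X]\subset[\phi_t,X]$ and that there is a point $\eta\in F(\varphi_t)\setminus F(\phi_t)$. By Proposition \ref{product} and \eqref{model}, $K_\eta X_\zeta\subset X_0$ for all $\zeta\ne\eta$. Hence $K_\eta[\phi_t,X]\subset X_0$. But $K_\eta X\subset X_\eta\subset[\phi_t,X]$, so $K_\eta^2X\subset X_0$. This gives $X_\eta=X_0$, a contradiction.
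\end{proof}

We close with three examples.

\subsection*{Spaces where the dichotomy holds}
Suppose that a Ces\`aro space $X$ satisfies $|f(r)|\le C\|f\|(1-r)^{-s}$ for $0<r<1$, and contains $e_y(z)=(1-z)^{-s+iy}$ for every real $y$. Since $(1-z)e_y'$ is a multiple of $e_y$, these functions lie in $X_1$. The growth estimate shows that their mutual distances are at least $2/C$, so $X_1$ is non-separable. This applies to:
\begin{itemize}
\item $H(p,\infty,\alpha)$, with $s=\alpha+1/p$; the required operator bounds are in \cite{ACR};
\item the weak Hardy spaces $H^{p,\infty}$, $1<p<\infty$, with $s=1/p$; here the bounds follow by interpolation between Hardy spaces;
\item the Morrey spaces, normed by $|f(0)|+\sup_\sigma(1-|\sigma(0)|^2)^s\|f\circ\sigma-f(\sigma(0))\|_{H^2}$, where $\sigma$ runs over the automorphisms and $0<s<1/2$; see \cite{GMS,LLL}.
\end{itemize}

\subsection*{A space where it fails}
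Let $X$ be the space of Cauchy transforms of measures on $\T$. It is standard, and $X_0$ consists of the transforms of absolutely continuous measures (see \cite{CMR}). The kernels $k_a(z)=1/(1-az)$, $|a|\le1$, have norm at most one, and
$$K_1k_a=z\int_0^1k_{a+s(1-a)}\,ds.$$
So $X$ is a Ces\`aro space. For $a\ne1$ the function $K_1k_a=\frac1{1-a}\log\frac{1-az}{1-z}$ belongs to $H^2\subset X_0$ and depends continuously on $a$, while $K_1k_1=k_1-1\notin X_0$. Integrating in $a$ and using \eqref{model}, we get $X_1=X_0\oplus\C k_1$. Thus, for a non-trivial elliptic or hyperbolic semigroup, $[\varphi_t,X]$ is the closed span of $X_0$ and the functions $1/(\zeta-z)$, $\zeta\in F$. It is always separable, since $F$ is countable by Lemma \ref{herglotz}, and it is larger than $X_0$ when $F\ne\emptyset$.

\subsection*{Parabolic semigroups must be excluded from Theorem \ref{structure}}
Let $X=H(\infty,\infty,\alpha)$, with norm $\sup(1-|z|)^\alpha|f(z)|$, and let $G=(1-z)^2$, so that $F=\{1\}$. Put
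$$f(z)=(1-z)^{-2\alpha}\exp\Big(-\frac{1+z}{1-z}\Big),\qquad u(z)=\frac{1-|z|^2}{|1-z|^2}.$$
Then $(1-|z|^2)^\alpha|f|=u^\alpha e^{-u}$ and $Gf'=(2\alpha(1-z)-2)f$, so $f\in[\varphi_t,X]$. If $(1-z)g'\in X$, then $(1-|z|)^{\alpha+1}|g'(z)|\to0$ as $z\to1$ along the horocycle $u=1$. By Cauchy's estimate, this property extends to every $g\in X_1$. On that horocycle, however, $(1-|z|^2)^{\alpha+1}|f'(z)|\to2/e$. Hence $f\notin X_1$.

\end{document}
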